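\documentclass[12pt]{amsart}

\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\diff}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Em}{\mathbf{E}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bb}{\mathbf{b}}

\title[A short proof for the bailout periodic dividend problem]
{A short proof of the optimality of barrier strategies in the bailout
periodic dividend problem for Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

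\begin{abstract}
Mata, Moreno-Franco, Noba and P\'erez proved that a regime-modulated barrier
strategy solves the bailout dividend problem for a spectrally negative Markov
additive process when dividends are restricted to Poissonian times. We give a
short and elementary proof of their theorem. First, we eliminate the capital
injections from the objective, which leaves a storage problem with non-negative
costs. Then, we obtain the barriers from one contraction on convex
non-decreasing functions. A telescoping sum shows that the resulting strategy is
both admissible and optimal. The proof needs no scale functions, no stochastic
calculus, no derivatives and no preliminary reduction of the class of
strategies, and it allows jumps of either sign.

\medskip
\noindent\textbf{Keywords:} regime switching; periodic dividends; capital
injection; barrier strategies; convexity.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 60G51, 93E20, 91G80.
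\end{abstract}

\maketitle

\section{Introduction}

In the bailout version of de Finetti's problem, shareholders collect dividends
from a company and must supply capital, at a cost $\beta>1$ per unit, to keep its
surplus non-negative. They wish to maximise the expected net present value (NPV)
of the resulting cash flow. For a spectrally negative L\'evy surplus, Avram et
al.\ \cite{APP} showed that reflection at zero and at an upper barrier is optimal.
Noba et al.\ \cite{NPYY} obtained the analogous result when dividends are
restricted to the arrival times of an independent Poisson process.

Mata et al.\ \cite[Theorem 3.1]{MMNP} extended the latter result to spectrally
negative Markov additive processes (MAPs), with one barrier for each regime. Their
proof follows the scheme of Jiang and Pistorius \cite{JP}, in which time is cut at
the regime switches. This leads to an auxiliary L\'evy control problem, which they
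solve by means of scale functions, two resolvent identities, a smoothness analysis
and variational inequalities. A dynamic programming principle and an iteration
then join the regimes together. The spectrally positive case was treated by Bo et
al.\ \cite{BWY}. A single regime with two-sided jumps was treated by Mata et al.\
\cite{MNP}, through pathwise perturbation and variational inequalities.

The work closest to ours is that of Noba \cite{Noba}, which contains the simplest
earlier proof that we know of. It avoids scale functions and It\^o's formula by
cutting time at the dividend decision times, as Albrecher et al.\ \cite{ABT} had
done for the problem without injections, and we cut time in the same way. Its
first step is a reduction of the class of strategies. An arbitrary strategy is
modified twice, so that the injections become minimal and no dividend exceeds the
surplus, and the strategies of the reduced class are shown to be admissible by a
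pathwise comparison with the barrier strategy at level zero. Dynamic programming
is then carried out in the reduced class. That paper also obtains much that we do
not attempt here: it allows general modulating processes, describes all optimal
strategies, and characterises the barriers through hitting times.

The purpose of this paper is to show that a change of objective makes that first
step unnecessary and reduces the rest to a few lines on convex functions. The
proof has three parts.
\begin{enumerate}
\item Let $X$, $L$, $R$ and $U=X-L+R$ be the uncontrolled surplus, the cumulative
dividends, the cumulative injections and the controlled surplus. The identity
\[
L-\beta R=\beta X-\big(\beta U+(\beta-1)L\big)
\]
turns the problem into one of minimising a cost of holding surplus plus a cost of
removing it. Both costs are non-negative, and $R$ no longer appears.
\item A path reflected at zero is a convex non-decreasing function of its starting
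point, and such functions are closed under composition. The one-period operator of
the new problem therefore preserves them. It is also a contraction, and its fixed
point gives the barriers.
\item Because the fixed point is non-decreasing, it yields a one-period inequality
for \emph{every} strategy, with equality for the barrier strategy. Summing over
the periods proves optimality. Because the costs are non-negative, the same sum
proves that the barrier strategy is admissible.
\end{enumerate}
In particular, no property of the value function has to be established in advance.

The tools themselves are classical. The exchange of proportional control costs for
linear holding costs goes back at least to Harrison and Taylor \cite{HT}. The
derivation of a critical level from convexity is the base-stock argument of
inventory theory \cite{BGG}; see \cite{SZ} for a Markov-modulated version. The use
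of a contraction in discounted problems is standard \cite{Bla}. Our contribution is
the observation that, once $R$ is eliminated, these tools prove the whole theorem.
We quote only Banach's fixed point theorem, the strong Markov property, and a
textbook moment bound for L\'evy processes.

Section \ref{sec_prelim} fixes the model, and Section \ref{sec_problem} states the
control problem and the theorem. Sections \ref{sec_storage}, \ref{sec_selection}
and \ref{sec_verification} carry out parts (1), (2) and (3), respectively. A routine
moment estimate is proved in the Appendix. We write $a\wedge b=\min\{a,b\}$ and
$a^+=\max\{a,0\}$.

\section{Preliminaries on Markov additive processes}\label{sec_prelim}

\subsection{The surplus and the decision times}
Let $H$ be a continuous-time Markov chain on a finite set $E$, with generator
$(\lambda_{ij})_{i,j\in E}$. While $H$ is in state $i$, the surplus $X$ moves as a
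L\'evy process $X^i$ with $X^i(0)=0$. At each time $s$ at which $H$ passes from $i$
to $j\neq i$, the surplus makes a jump $J(s)$, which is a fresh copy of a random
variable $J_{ij}$. All these ingredients are independent, and we may realise $X$ as
\begin{equation}\label{def_X}
X(t)=X(0)+\sum_{j\in E}X^j\Big(\int_0^t 1_{\{H(s)=j\}}\diff s\Big)
+\sum_{0<s\leq t:\,H(s)\neq H(s-)}J(s),\qquad t\geq0.
\end{equation}

\begin{assump}\label{assump}
We have $\E|X^i(1)|<\infty$ for all $i\in E$, and $\E|J_{ij}|<\infty$ for all
$i\neq j$.
\end{assump}

In \cite{MMNP} each $X^i$ is spectrally negative and $J_{ij}\leq0$. In that case
$\E[X^i(1)^+]$ is always finite, so Assumption \ref{assump} is the same as
Assumptions 3.1 and 3.2 there. We shall not need these sign restrictions.

Let $N$ be a Poisson process of rate $r>0$, independent of $(X,H)$, with arrival
times $T_1<T_2<\cdots$, and set $T_0:=0$. Let $(\F_t)_{t\geq0}$ be the usual
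augmentation of the filtration generated by $(X,H,N)$. We write $\Pm_{(x,i)}$ and
$\Em_{(x,i)}$ for probability and expectation when $X(0)=x$ and $H(0)=i$. The strong
Markov property will be used in the following form.
\begin{itemize}
\item[(M)] Given $\F_{T_n}$, the triple
$\big(X(T_n+\cdot)-X(T_n),\,H(T_n+\cdot),\,T_{n+1}-T_n\big)$ has the law of
$(X,H,T_1)$ under $\Pm_{(0,H(T_n))}$.
\end{itemize}

\subsection{Discounting}
Given discount rates $q:E\to(0,\infty)$, define
\[
D(t):=\exp\Big(-\int_0^t q(H(s))\diff s\Big),\qquad
\mu(\diff t):=q(H(t))D(t)\diff t .
\]
Then $\mu$ is a random probability measure on $[0,\infty)$ with
$\mu([t,\infty))=D(t)$. If $A$ is non-decreasing and right-continuous with
$A(0-)=0$, then Tonelli's theorem and the monotonicity of $A$ give, respectively,
\begin{equation}\label{parts}
\int_{[0,\infty)}D\,\diff A=\int_0^\infty A\,\diff\mu
\qquad\text{and}\qquad
D(t)A(t)\leq\int_t^\infty A\,\diff\mu .
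\end{equation}
Put $S(t):=\sup_{s\leq t}|X(s)-X(0)|$. Assumption \ref{assump} enters only through
the next estimate, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem_moment}
The constant $m:=\max_{i\in E}\Em_{(0,i)}\big[\int_0^\infty S\,\diff\mu\big]$ is
finite.
\end{lemma}

\subsection{Reflection at zero}
For $z\geq0$ and $n\geq0$, the surplus started from $z$ at time $T_n$ and reflected
at zero is
\begin{equation}\label{def_Y}
Y_n^z(t):=X(t)-X(T_n)+\max\Big\{z,\ \sup_{T_n\leq s\leq t}\big(X(T_n)-X(s)\big)\Big\},
\qquad t\geq T_n .
\end{equation}
We abbreviate $Y^z:=Y_0^z$. The formula shows that, path by path,
\begin{equation}\label{prop_Y}
z\mapsto Y^z(t)\ \text{is non-negative, convex and non-decreasing, and}\quad
|Y^z(t)-z|\leq 2S(t).
\end{equation}

\section{The bailout dividend problem with Poissonian decision times}\label{sec_problem}

\subsection{Strategies and the value function}
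A \emph{strategy} is a pair $\pi=(L,R)$ of non-decreasing, right-continuous, adapted
processes with $L(0-)=R(0-)=0$, such that
\[
L(t)=\sum_{n\geq1:\,T_n\leq t}\ell_n
\qquad\text{and}\qquad
U(t):=X(t)-L(t)+R(t)\geq0,\qquad t\geq0 .
\]
Here $\ell_n\geq0$ is the dividend paid at time $T_n$. We set $Z_0:=X(0)$ and
$Z_n:=U(T_n)$ for $n\geq1$. The strategy is \emph{admissible}, written $\pi\in\A$, if
\[
\Em_{(x,i)}\Big[\int_{[0,\infty)}D\,\diff R\Big]<\infty,\qquad x\geq0,\ i\in E .
\]
Fix $\beta>1$. The expected NPV of $\pi\in\A$ and the value function are
\[
V_\pi(x,i):=\Em_{(x,i)}\Big[\int_{[0,\infty)}D\,\diff L
-\beta\int_{[0,\infty)}D\,\diff R\Big],
\qquad V(x,i):=\sup_{\pi\in\A}V_\pi(x,i).
\]

\subsection{Regime-modulated barrier strategies}
Let $\bb=(b(i))_{i\in E}\in[0,\infty)^E$. The periodic-classical barrier strategy
$\pi^{0,\bb}$ reflects the surplus at zero and, at each decision time, pays out the
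excess over the barrier of the current regime. That is, recursively for $n\geq0$,
\begin{equation}\label{barrier}
\begin{gathered}
U=Y_n^{Z_n}\ \text{ on }[T_n,T_{n+1}),\qquad
Z_{n+1}+\ell_{n+1}=Y_n^{Z_n}(T_{n+1}),\\
Z_{n+1}=Y_n^{Z_n}(T_{n+1})\wedge b(H(T_{n+1})).
\end{gathered}
\end{equation}
This defines a strategy, because on $[T_n,T_{n+1}]$ the process $R=U-X+L$ has the
same increments as the maximum in \eqref{def_Y}.

\begin{remark}\label{rem_class}
In \cite{MMNP}, dividends are required to have the form
$L(t)=\int_{[0,t]}\nu\,\diff N$ with $\nu$ c\`agl\`ad and adapted, so the admissible
strategies there form a subclass of $\A$. Almost surely, neither $X$ nor $H$ jumps
at any $T_n$. Hence the dividends of $\pi^{0,\bb}$ have this form, with
$\nu(t)=(U(t-)-b(H(t-)))^+$, and $\pi^{0,\bb}$ is the barrier strategy of
\cite{MMNP}.
\end{remark}

By this remark, the following statement contains \cite[Theorem 3.1]{MMNP}.

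\begin{theorem}\label{thm_main}
Under Assumption \ref{assump}, there is $\bb^*\in[0,\infty)^E$ such that
$\pi^{0,\bb^*}$ is admissible and
\[
V(x,i)=V_{\pi^{0,\bb^*}}(x,i),\qquad x\geq0,\ i\in E .
\]
\end{theorem}

\section{An equivalent storage problem}\label{sec_storage}

Put $\kappa:=\beta-1>0$. We define the \emph{cost} of a strategy $\pi$, admissible
or not, by
\[
C_\pi(x,i):=\Em_{(x,i)}\Big[\beta\int_0^\infty U\,\diff\mu
+\kappa\sum_{n\geq1}D(T_n)\ell_n\Big]\in[0,\infty].
\]

\begin{lemma}\label{lem_cost}
A strategy $\pi$ is admissible if and only if $C_\pi$ is finite everywhere. In that
case
\begin{equation}\label{V_C}
V_\pi(x,i)=\beta\,\Em_{(x,i)}\Big[\int_0^\infty X\,\diff\mu\Big]-C_\pi(x,i).
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle F\rangle:=\Em_{(x,i)}[\int_0^\infty F\,\diff\mu]$. By \eqref{parts},
we have $C_\pi(x,i)=\langle\beta U+\kappa L\rangle$, and admissibility means that
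$\langle R\rangle<\infty$ for every $(x,i)$. Now $U+L=X+R$ with $U,L,R\geq0$, and
$\langle|X|\rangle\leq x+m<\infty$. Hence $\langle R\rangle$ is finite if and only if
both $\langle U\rangle$ and $\langle L\rangle$ are. In that case
$V_\pi(x,i)=\langle L-\beta R\rangle
=\beta\langle X\rangle-\langle\beta U+\kappa L\rangle$.
\end{proof}

The first term in \eqref{V_C} does not depend on $\pi$, so we must minimise $C_\pi$.
To compare strategies we use the usual minimality of reflection.

\begin{lemma}\label{lem_min}
For every strategy and every $n\geq0$,
\[
U\geq Y_n^{Z_n}\ \text{ on }[T_n,T_{n+1}),\qquad
Z_{n+1}+\ell_{n+1}\geq Y_n^{Z_n}(T_{n+1}).
\]
\end{lemma}

\begin{proof}
For $t\geq T_n$ let $A(t):=U(T_n)+R(t)-R(T_n)$. Then $A$ is non-decreasing,
$A\geq Z_n$, and
\[
X(t)-X(T_n)+A(t)=U(t)+L(t)-L(T_n)\geq0 .
\]
Thus $A(t)\geq A(s)\geq X(T_n)-X(s)$ for $T_n\leq s\leq t$, so $A(t)$ is at least the
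maximum in \eqref{def_Y} with $z=Z_n$. This gives
$U(t)+L(t)-L(T_n)\geq Y_n^{Z_n}(t)$. Now take $t<T_{n+1}$ and $t=T_{n+1}$.
\end{proof}

\section{Selection of the candidate barriers}\label{sec_selection}

Let $\DD$ be the set of functions $g:[0,\infty)\times E\to[0,\infty)$ such that, for
each $i\in E$, the function $g(\cdot,i)$ is convex and non-decreasing and
$y\mapsto g(y,i)-\kappa y$ is bounded. This set contains $(y,i)\mapsto\kappa y$. It
is a complete metric space for the uniform distance $\|g-\tilde g\|_\infty$, since
its defining properties pass to uniform limits. For $g\in\DD$ define
\begin{align*}
\Lambda g(z,i)&:=\Em_{(0,i)}\Big[\beta\int_0^{T_1}Y^z\,\diff\mu
+D(T_1)\,g\big(Y^z(T_1),H(T_1)\big)\Big],\\
\Gamma g(y,i)&:=\inf_{0\leq z\leq y}\big\{\kappa(y-z)+\Lambda g(z,i)\big\}.
\end{align*}
The operator $\Lambda$ accounts for the wait until the next decision time, and
$\Gamma$ for the choice of the dividend $y-z$.

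\begin{proposition}\label{prop_fixed}
There exist $g\in\DD$, $\bb^*\in[0,\infty)^E$ and $c<\infty$ such that
$w:=\Lambda g$ satisfies $0\leq w(z,i)\leq\beta z+c$ and
\begin{equation}\label{bellman}
g(y,i)\leq\kappa(y-z)+w(z,i),\qquad 0\leq z\leq y,\ i\in E,
\end{equation}
with equality in \eqref{bellman} when $z=y\wedge b^*(i)$.
\end{proposition}

\begin{proof}
Fix $g\in\DD$ and $i\in E$. Let $\rho_i:=\Em_{(0,i)}[D(T_1)]<1$ and
$c_g:=\sup_{y,j}|g(y,j)-\kappa y|$. If, in the definition of $\Lambda g(z,i)$, we
replace $g(y,j)$ by $\kappa y$ and then $Y^z$ by $z$, we obtain
$\beta(1-\rho_i)z+\kappa\rho_i z=(\beta-\rho_i)z$. By \eqref{prop_Y} and
\eqref{parts}, the error satisfies
\begin{equation}\label{growth}
\big|\Lambda g(z,i)-(\beta-\rho_i)z\big|
\leq c_g+2\beta\,\Em_{(0,i)}\Big[\int_0^{T_1}S\,\diff\mu+D(T_1)S(T_1)\Big]
\leq c_g+2\beta m .
\end{equation}
A composition of convex non-decreasing functions is convex and non-decreasing. So,
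by \eqref{prop_Y}, the finite function $\Lambda g(\cdot,i)$ is non-negative, convex
and non-decreasing, and hence continuous on $[0,\infty)$.

Let $h(z):=\Lambda g(z,i)-\kappa z$. Since $\beta-\rho_i>\kappa$, \eqref{growth}
shows that $h(z)\to\infty$ as $z\to\infty$. Thus $h$ attains its minimum at some
$b=b_g(i)\in[0,\infty)$, and by convexity $h$ is non-increasing on $[0,b]$. The
infimum defining $\Gamma g(y,i)$ is therefore attained at $z=y\wedge b$, and
\[
\Gamma g(y,i)=\kappa y+h(y\wedge b)=\kappa(y-b)^++\Lambda g(y\wedge b,i).
\]
The function $y\mapsto h(y\wedge b)$ is bounded. It is also convex, being a convex
non-increasing function of a concave one. The last expression shows that
$\Gamma g(\cdot,i)$ is non-negative and non-decreasing. Hence $\Gamma g\in\DD$.

Finally, with $\rho:=\max_{i\in E}\rho_i<1$, we have for $g,\tilde g\in\DD$
\[
\|\Gamma g-\Gamma\tilde g\|_\infty\leq\|\Lambda g-\Lambda\tilde g\|_\infty
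\leq\rho\,\|g-\tilde g\|_\infty .
\]
By Banach's fixed point theorem there is $g\in\DD$ with $g=\Gamma g$. The assertions
hold for this $g$, with $b^*(i):=b_g(i)$ and $c:=c_g+2\beta m$.
\end{proof}

\section{Verification of admissibility and optimality}\label{sec_verification}

\subsection{Proof of Theorem \ref{thm_main}}
Take $g$, $w$, $\bb^*$ and $c$ from Proposition \ref{prop_fixed}. Fix $(x,i)$ and a
strategy $\pi$. For $n\geq0$ define the following elements of $[0,\infty]$:
\[
a_n:=\Em_{(x,i)}\big[D(T_n)\,w(Z_n,H(T_n))\big],\qquad
k_n:=\Em_{(x,i)}\Big[\beta\int_{T_n}^{T_{n+1}}U\,\diff\mu
+\kappa D(T_{n+1})\ell_{n+1}\Big].
\]
Then $a_0=w(x,i)$ and $\sum_{n\geq0}k_n=C_\pi(x,i)$. Since $w=\Lambda g$, and since
$Z_n$ and $D(T_n)$ are $\F_{T_n}$-measurable, property (M) gives
\[
a_n=\Em_{(x,i)}\Big[\beta\int_{T_n}^{T_{n+1}}Y_n^{Z_n}\,\diff\mu
+D(T_{n+1})\,g\big(Y_n^{Z_n}(T_{n+1}),H(T_{n+1})\big)\Big].
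\]
In the integral we have $Y_n^{Z_n}\leq U$, by Lemma \ref{lem_min}. The same lemma,
the monotonicity of $g$ and \eqref{bellman} give, with $j=H(T_{n+1})$,
\[
g\big(Y_n^{Z_n}(T_{n+1}),j\big)\leq g(Z_{n+1}+\ell_{n+1},j)
\leq\kappa\ell_{n+1}+w(Z_{n+1},j).
\]
For $\pi=\pi^{0,\bb^*}$ all three inequalities are equalities, by \eqref{barrier} and
the equality case of \eqref{bellman}. Hence $a_n\leq k_n+a_{n+1}$, with equality for
$\pi^{0,\bb^*}$. By induction,
\begin{equation}\label{telescope}
w(x,i)\leq k_0+\dots+k_{n-1}+a_n,\qquad\text{with equality for }\pi=\pi^{0,\bb^*}.
\end{equation}

(i) Let $\pi=\pi^{0,\bb^*}$. As $a_n\geq0$, the equality in \eqref{telescope} yields
$C_{\pi^{0,\bb^*}}(x,i)\leq w(x,i)<\infty$. This holds for every $(x,i)$, so
$\pi^{0,\bb^*}$ is admissible by Lemma \ref{lem_cost}.

(ii) Let $\pi\in\A$. The process $A:=c+\beta(x+S+R)$ is non-decreasing, and
$\Em_{(x,i)}[\int_0^\infty A\,\diff\mu]<\infty$ by Lemma \ref{lem_moment} and
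admissibility. Since $U\leq x+S+R$, we have $w(Z_n,H(T_n))\leq A(T_n)$. By
\eqref{parts} and dominated convergence,
\[
a_n\leq\Em_{(x,i)}\Big[\int_{T_n}^\infty A\,\diff\mu\Big]\longrightarrow0
\qquad\text{as }n\to\infty .
\]
So \eqref{telescope} yields $w(x,i)\leq C_\pi(x,i)$.

Together, (i) and (ii) show that $C_{\pi^{0,\bb^*}}=w\leq C_\pi$ for all $\pi\in\A$.
By \eqref{V_C}, this means that $V_{\pi^{0,\bb^*}}=V$. \qed

\subsection{Further consequences of the proof}
The following remarks are not needed for Theorem \ref{thm_main}.

\begin{remark}
The proof gives
\[
V(x,i)=\beta x+\beta\,\Em_{(0,i)}\Big[\int_0^\infty X\,\diff\mu\Big]-w(x,i).
\]
Hence $V(\cdot,i)$ is concave, and $b^*(i)$ may be taken to be any maximiser of
$V(x,i)-x$. Moreover, for any $g_0\in\DD$ we have
$\|\Lambda\Gamma^ng_0-w\|_\infty\leq\rho^{n+1}\|g_0-g\|_\infty$, so $V$ can be
computed by iteration.
\end{remark}

\begin{remark}
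The auxiliary result \cite[Theorem 4.1]{MMNP} follows in the same way. It concerns
one regime, with a payoff $\phi(U)$ received at an independent exponential time of
rate $\lambda$. The function $\phi$ is concave, non-decreasing and $\beta$-Lipschitz,
with slope at most $1$ at infinity. This amounts to discounting at rate
$\theta=q+\lambda$ and replacing the holding cost $\beta u$, in $C_\pi$, $\Lambda$ and
$k_n$, by
\[
f(u):=\beta u-\frac{\lambda}{\theta}\big(\phi(u)-\phi(0)\big).
\]
The function $f$ is non-negative, convex and non-decreasing, and
$\alpha u-c'\leq f(u)\leq\beta u$ for some $\alpha>\kappa$ and $c'<\infty$. So Lemma
\ref{lem_cost} holds with the constant $\lambda\phi(0)/\theta$ added to \eqref{V_C}.
The estimate leading to \eqref{growth} shows that $\Lambda g(z)-\kappa z\to\infty$
and that $\Lambda g(z)-\beta z$ is bounded above. These are the only consequences of
\eqref{growth} that were used.
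\end{remark}

\begin{remark}
We took $q>0$, as is needed in \cite[Lemma 8.1]{MMNP}. It is enough that $q\geq0$
and that from every state the chain can reach a state where $q>0$. Then $D(t)\to0$
almost surely and $\rho<1$, so only Lemma \ref{lem_moment} has to be checked again.
This is done at the end of Appendix \ref{app}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem_moment}}\label{app}

A L\'evy process $\xi$ with $\E|\xi(1)|<\infty$ satisfies
$\E[\sup_{s\leq1}|\xi(s)|]<\infty$; see \cite[Theorem 25.18]{Sato}. The expected
number of switches from $j$ to $k$ up to time $t$ is at most $\lambda_{jk}t$. Hence
\eqref{def_X} and the stationarity of the increments of each $X^j$ give
\begin{equation}\label{linear}
\Em_{(0,i)}[S(t)]\leq(1+t)\sum_{j\in E}\E\Big[\sup_{s\leq1}|X^j(s)|\Big]
+t\sum_{j\neq k}\lambda_{jk}\E|J_{jk}| .
\end{equation}
Since $\mu(\diff t)\leq(\max q)\,e^{-t\min q}\,\diff t$, the lemma follows. \qed

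\medskip
If $q$ vanishes in some states but $D(t)\to0$ and $\rho<1$, use instead
\[
\int_0^\infty S\,\diff\mu\leq\sum_{n\geq0}D(T_n)
\sup_{T_n\leq t\leq T_{n+1}}|X(t)-X(T_n)| .
\]
By (M), this gives $m\leq(1-\rho)^{-1}\max_{i\in E}\Em_{(0,i)}[S(T_1)]$, which is
finite by \eqref{linear} and the independence of $T_1$ and $X$.

\end{document}
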